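\documentclass[12pt, letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\pr}{pr}

\title[Gonality over number fields]{Gonality over number fields and rational points on subvarieties of abelian varieties}
\author{Claude}
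\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that computing the gonality of curves over a number field $K$ is equivalent to deciding whether a closed subvariety of an abelian variety has a $K$-rational point. In particular, an algorithm for the gonality would compute all Mordell--Weil ranks. We also show that the $K$-gonality of a curve with a rational point can exceed its gonality over all completions, and that of all its good reductions, by an arbitrarily large factor.
\end{abstract}

\maketitle

\section{Introduction}

By a curve over a field $K$ we mean a smooth, projective, geometrically connected curve $C$. For an extension $L/K$, we write $\gon_L C$ for the smallest degree of a non-constant function in $L(C)$ and call it the $L$-gonality of $C$.

Over some fields the gonality is known to be computable. Schicho, Schreyer and Weimann \cite{SSW} gave an algorithm over algebraically closed fields. Over a finite field one can enumerate the effective divisors of a given degree, and Derickx and Terao \cite{DT} recently studied how to do this efficiently.

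Over number fields no algorithm is known, although many individual curves have been treated. Derickx and van Hoeij \cite{DvH} found the $\Q$-gonality of $X_1(N)$ for $N\leq40$, and Najman and Orli\'c \cite{NO} found that of $X_0(N)$ for a large number of levels. The lower bounds in these papers come mainly from the gonality of a reduction modulo a prime, or from the geometric gonality. Poonen \cite{PoonenGon} and Ro\'e and Xarles \cite{RX} proved general results comparing the $K$-gonality with the geometric gonality.

This leaves two questions. What would it take to compute the gonality of every curve over a number field? And how much of the gonality can be seen by reducing modulo primes?

The gonality is tied to Diophantine problems in two classical ways. A smooth plane curve of degree $d\geq4$ has $K$-gonality $d-1$ exactly when it has a rational point (see, for example, \cite[Lemma 2.2]{Badr}). Also, if $C$ has positive genus and a rational point, then $\gon_L C\leq d$ exactly when the Brill--Noether locus $W^1_d$ in the Jacobian of $C$ has an $L$-point. Brill--Noether loci are very special subvarieties of abelian varieties. We show that, as far as the existence of points is concerned, they are nevertheless as general as possible.

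We prove the following three theorems.

\begin{thm}\label{universalthm}
Let $K$ be a field of characteristic $0$, let $A$ be an abelian variety over $K$, and let $Z\subseteq A$ be a closed subscheme. There exist a curve $C$ over $K$, a point of $C(K)$, and an integer $d$ such that for every field extension $L/K$,
$$\gon_L C\leq d\quad\Longleftrightarrow\quad Z(L)\neq\emptyset.$$
If $K$ is a number field, then $C$, the point, and $d$ can be computed from $A$ and $Z$.
\end{thm}

\begin{thm}\label{algorithmthm}
Let $K$ be a number field. The following problems are Turing equivalent.
\begin{enumerate}[(a)]
\item Given a curve $C$ over $K$, compute $\gon_K C$.
\item Given a curve $C$ over $K$ and a point of $C(K)$, compute $\gon_K C$.
\item Given a closed subscheme $Z$ of an abelian variety over $K$, decide whether $Z(K)\neq\emptyset$.
\end{enumerate}
\end{thm}

\begin{thm}\label{localthm}
Let $K$ be a number field and let $R>0$. There exists a curve $C$ over $K$ with $C(K)\neq\emptyset$ such that
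$$\gon_K C>R\cdot\gon_{K_v}C$$
for every place $v$ of $K$. Moreover, $\gon_K C>R\cdot\gon_{\F_v}C$ for every prime $v$ of good reduction, where $\gon_{\F_v}C$ is the gonality of the reduction over the residue field.
\end{thm}

Problem (c) is the decision form of the Mordell--Lang problem. Faltings \cite{Faltings} proved that $Z(K)$ is a finite union of cosets, but his proof does not tell us whether the union is empty. The problem is expected to be decidable (see \cite{Stoll} for conjectures in this direction), and this is open already for curves. Theorem \ref{algorithmthm} therefore determines the exact difficulty of computing the gonality, but it does not say whether an algorithm exists. It shows that such an algorithm would also decide the existence of rational points on all curves and compute the ranks of all abelian varieties (Corollary \ref{rankcor}). A reduction in the same spirit, between different problems, was given by Poonen \cite{PoonenExist}. He showed that deciding the existence of rational points on smooth projective varieties is as hard as Hilbert's tenth problem over $K$.

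The idea behind Theorem \ref{universalthm} is that a point $z\in A$ defines a function on a space of rational maps $A\dashrightarrow\PP^1$, namely evaluation at $z$. For a suitable polarization of this space, the evaluations give exactly the pencils of least degree. After blowing up one point for each equation of $Z$, the pencils with $z\in Z$ have smaller degree than the others. We then cut down to a curve, which multiplies the least degree of a pencil by almost the same factor over every field. The proofs use no computer calculations.

\section{Results}

All ground fields have characteristic $0$, except for the residue fields in Theorem \ref{localthm}. Line bundles are mostly written additively. In algorithmic statements, projective schemes, morphisms (including group laws) and line bundles are given by explicit equations. We use freely that cohomology groups, intersection numbers, images and blow-ups can be computed, and that smoothness and very ampleness can be tested, by elimination theory.

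We need a version of the gonality in higher dimension.

\begin{definition}
Let $X$ be a smooth, projective, geometrically connected variety of dimension $n\geq1$ over $K$, and let $H$ be a very ample line bundle on $X$. For an extension $L/K$, put
$$\gamma_L(X,H):=\min\{D\cdot H^{n-1}\mid D\in\Pic(X_L),\ h^0(D)\geq2\}.$$
\end{definition}

Taking $D=H$ gives $\gamma_L(X,H)\leq H^n$. If $X$ is a curve, then $\gamma_L(X,H)=\gon_L X$.

\subsection{Bogomolov's inequality}

We will use the following two standard results, in which $X$ and $H$ are as above and $n\geq2$.

\begin{thm}[Hodge index theorem]\label{hodge}
For every line bundle $D$ on $X$ we have
$$(D^2\cdot H^{n-2})\,H^n\leq(D\cdot H^{n-1})^2.$$
If $D\cdot H^{n-1}=0$ and $D^2\cdot H^{n-2}\geq0$, then $D$ is numerically trivial.
\end{thm}

\begin{thm}[Bogomolov, {\cite[Theorem 7.3.1]{HL}}]\label{bogomolov}
Let $\cF$ be a torsion-free sheaf of rank $2$ on $X$. If $(c_1(\cF)^2-4c_2(\cF))\cdot H^{n-2}>0$, then $\cF$ has a saturated subsheaf $\cF'$ of rank $1$ with
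$$2c_1(\cF')\cdot H^{n-1}>c_1(\cF)\cdot H^{n-1}.$$
\end{thm}

The second theorem is usually stated over an algebraically closed field. It holds over $K$ because the maximal destabilizing subsheaf is unique, and so descends to $K$.

The method of the next proof is the vector bundle method of Reider and Lazarsfeld \cite{Lazarsfeld}. Closely related extension theorems for pencils were proved by Serrano \cite{Serrano} and Paoletti \cite{Paoletti}. The method was applied to complete intersection curves by Hotchkiss, Lau and Ullery \cite{HLU}, and to curves on surfaces over number fields by Smith and Vogt \cite{SV}. We give the argument in full, since we need bounds that are uniform in $L$.

\begin{prop}\label{restriction}
Let $n\geq2$ and $m\geq5$, and let $Y\in|mH|$ be a smooth divisor defined over $K$. Then for every extension $L/K$,
$$(m-1)\,\gamma_L(X,H)\leq\gamma_L(Y,H|_Y)\leq m\,\gamma_L(X,H).$$
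\end{prop}

\begin{proof}
The divisor $Y$ is ample, hence geometrically connected. After a base change we may assume that $L=K$. Put $\nu=H^n$, $\gamma=\gamma_K(X,H)$ and $\delta=\gamma_K(Y,H|_Y)$, and recall that $\gamma\leq\nu$.

If $D\cdot H^{n-1}<m\nu$, then $D-Y$ has negative degree, so no nonzero section of $D$ vanishes on $Y$. Restricting a line bundle that computes $\gamma$, we get $\delta\leq m\gamma$.

For the other inequality, let $M$ be a line bundle on $Y$ that computes $\delta$, and let $s_1,s_2$ be linearly independent sections of $M$. By minimality of $\delta$, their common zero locus has codimension at least $2$ in $Y$. Let
$$\cF:=\ker\bigl(\cO_X^{2}\xrightarrow{(s_1,s_2)}M\bigr).$$
The only associated point of $\cO_X^2/\cF$ is the generic point of $Y$, so $\cF$ is reflexive of rank $2$. Outside a subset of codimension at least $3$ in $X$, it is an elementary modification of $\cO_X^2$ along $M$. Hence
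$$c_1(\cF)=-mH,\qquad c_2(\cF)\cdot H^{n-2}=\delta.$$

We have $m^2\nu-4\delta\geq m\nu(m-4)>0$, so Theorem \ref{bogomolov} applies. A saturated subsheaf of rank $1$ in a reflexive sheaf on $X$ is invertible. We therefore obtain an exact sequence
$$0\longrightarrow\cO_X(-D)\longrightarrow\cF\longrightarrow\cI_\Sigma(D-mH)\longrightarrow0,$$
where $\Sigma$ has codimension at least $2$ and $e:=D\cdot H^{n-1}<m\nu/2$. Computing $c_2$ from this sequence and using Theorem \ref{hodge}, we get
\begin{equation}\label{c2bound}
\delta\geq D\cdot(mH-D)\cdot H^{n-2}\geq e\Bigl(m-\frac{e}{\nu}\Bigr).
\end{equation}

The inclusion $\cO_X(-D)\to\cO_X^2$ is a nonzero pair $(a_1,a_2)$ of sections of $D$ such that $a_1s_1+a_2s_2=0$ on $Y$. Suppose that $a_1,a_2$ are both scalar multiples of one section. That section does not vanish on $Y$, since $e<m\nu$. Dividing by it gives a linear relation between $s_1$ and $s_2$, which is impossible. Thus $h^0(D)\geq2$, and so $e\geq\gamma$.

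The function $x(m-x/\nu)$ is increasing for $x\leq m\nu/2$. Therefore \eqref{c2bound} gives $\delta\geq\gamma(m-\gamma/\nu)\geq(m-1)\gamma$.
\end{proof}

\begin{cor}\label{curvecor}
Let $P\in X(K)$ and $m\geq5$. There is a curve $C\subseteq X$ over $K$ passing through $P$ such that for every extension $L/K$,
$$(m-1)^{n-1}\gamma_L(X,H)\leq\gon_L C\leq m^{n-1}\gamma_L(X,H).$$
\end{cor}

\begin{proof}
There is nothing to prove if $n=1$. If $n\geq2$, a general member of $|mH|$ through $P$ is smooth by Bertini's theorem. As $K$ is infinite, we can choose such a member over $K$. Now use Proposition \ref{restriction} and induction on $n$.
\end{proof}

\subsection{Pencils parametrized by an abelian variety}\label{pencilsection}

Let $A$ be an abelian variety of dimension $g\geq2$ over $K$, let $B$ be its dual, and let $\cP$ be the Poincar\'e bundle on $A\times B$. The map $z\mapsto\cP_z:=\cP|_{\{z\}\times B}$ identifies $A(L)$ with the group of numerically trivial line bundles on $B_L$. For this and the other basic facts about abelian varieties used below, see \cite{Mumford}.

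Fix a very ample line bundle $N_0$ on $A$ and an integer
\begin{equation}\label{tlarge}
t>3N_0^g.
\end{equation}
Put $N=tN_0$ and $r=h^0(N)$. The polarization $\varphi=\varphi_N\colon A\to B$ has degree $r^2$ and equals $\varphi_{N_0}\circ[t]$. If $\sigma\colon A\times A\to A$ is the addition, then
\begin{equation}\label{mumfordbundle}
(1\times\varphi)^*\cP\cong\sigma^*N-\pr_1^*N-\pr_2^*N.
\end{equation}

Let $\cV=(\pr_B)_*(\pr_A^*N\otimes\cP)$ be the Fourier--Mukai transform of $N$. It is a vector bundle of rank $r$ on $B$, and its fiber at $x$ is $H^0(A,N\otimes\cP|_{A\times\{x\}})$. Flat base change and \eqref{mumfordbundle} give Mukai's formula \cite[Proposition 3.11]{Mukai}
\begin{equation}\label{mukai}
\varphi^*\cV\cong H^0(A,N)\otimes N^{\vee}.
\end{equation}
Raynaud \cite{Raynaud} used the duals of such bundles to produce bundles on curves that have sections after every twist of degree $0$. The same sections appear in Proposition \ref{evaluation}.

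Let $\pi\colon X_0\to B$ be the bundle of lines in $\cV\oplus\cV$. We write its points as $(x,[f_1:f_2])$, where $f_1,f_2$ lie in the fiber of $\cV$ at $x$. Its dimension is $n=g+2r-1$. Let $\xi$ be the dual of the tautological line bundle.

\begin{prop}\label{evaluation}
For $z\in A(L)$, the line bundle $\xi_z:=\xi+\pi^*\cP_z$ has $h^0(\xi_z)=2$. The members of the pencil $|\xi_z|$ are the divisors
$$\lambda_1f_1(z)+\lambda_2f_2(z)=0,\qquad[\lambda_1:\lambda_2]\in\PP^1,$$
and they are all smooth.
\end{prop}

\begin{proof}
We have $\pi_*\xi_z=(\cV^\vee\otimes\cP_z)^{\oplus2}$. By \eqref{mukai}, $\varphi^*(\cV^\vee\otimes\cP_z)$ is a sum of $r$ copies of a line bundle numerically equivalent to $N$. It has no higher cohomology, and its Euler characteristic is $r^2$. Since $\varphi$ is \'etale of degree $r^2$ and the characteristic is $0$, it follows that $h^0(\cV^\vee\otimes\cP_z)=\chi(\cV^\vee\otimes\cP_z)=1$.

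After trivializing the fiber of $N$ at $z$, evaluation at $z$ is a homomorphism $\cV\to\cP_z$. It is surjective, because every $N\otimes\cP|_{A\times\{x\}}$ is a translate of $N$ and hence globally generated. So it spans $H^0(\cV^\vee\otimes\cP_z)$, and each member of $|\xi_z|$ is a projective subbundle of $X_0$.
\end{proof}

We now choose the polarization. By \eqref{mukai}, the base change of $\varphi$ along $\pi$ is a finite \'etale map
$$\psi\colon A\times\PP^{2r-1}\longrightarrow X_0,$$
and $\psi^*\xi=N+h$, where $h$ is the hyperplane class. The line bundle $\eta=\pi^*\det\cV^\vee$ satisfies $\psi^*\eta=rN$. Therefore $(2r-1)(r\xi-\eta)+2g\eta$ pulls back to $r$ times the ample class
$$H':=2gN+(2r-1)h,$$
and so it is ample. Let $H_0$ be a very ample multiple of it.

\begin{prop}\label{minimal}
Let $D$ be a line bundle on $(X_0)_L$ with $h^0(D)\geq2$ and $D\cdot H_0^{n-1}\leq\xi\cdot H_0^{n-1}$. Then $D\cong\xi_z$ for some $z\in A(L)$.
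\end{prop}

\begin{proof}
Write $D=a\xi+\pi^*M$ with $a\in\Z$ and $M\in\Pic(B_L)$. Then $\psi^*D=ah+\alpha$, where $\alpha=aN+\varphi^*M$ is a line bundle on $A_L$. Since $\psi^*D$ has sections, $a\geq0$ and $\alpha$ is effective. In particular $\alpha$ is nef, as $A$ is an abelian variety.

By the binomial theorem, $\alpha\cdot H'^{\,n-1}$ is a fixed positive multiple of $\alpha\cdot N^{g-1}$, and
$$\frac{h\cdot H'^{\,n-1}}{N\cdot H'^{\,n-1}}=\frac{\binom{n-1}{g}}{\binom{n-1}{g-1}}\cdot\frac{2g}{2r-1}=2.$$
Hence $D\cdot H_0^{n-1}$ is a fixed positive multiple of
$$w(D):=2a+\frac{\alpha\cdot N^{g-1}}{N^g}.$$
We have $w(\xi)=3$, so $2a\leq w(D)\leq3$, and $a$ is $0$ or $1$.

Put $M_0=\varphi_{N_0}^*M$ and $j=M_0\cdot N_0^{g-1}\in\Z$. The bundle $\varphi^*M=[t]^*M_0$ is numerically equivalent to $t^2M_0$, which gives
$$w(D)=3a+\frac{tj}{N_0^g}.$$
If $a=0$, then $h^0(M)\geq2$, so $j\geq1$. Then $w(D)>3$ by \eqref{tlarge}, a contradiction.

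Thus $a=1$ and $-1\leq tj/N_0^g\leq0$. By \eqref{tlarge}, this forces $j=0$. The nef class $\alpha$ is numerically equivalent to $t(N_0+tM_0)$, so
$$0\leq(N_0+tM_0)^2\cdot N_0^{g-2}=N_0^g+t^2\,(M_0^2\cdot N_0^{g-2}).$$
As $t^2>N_0^g$, the integer $M_0^2\cdot N_0^{g-2}$ is non-negative. By Theorem \ref{hodge}, $M_0$ is numerically trivial. Hence so is $M$, and $M\cong\cP_z$ for some $z\in A(L)$.
\end{proof}

\subsection{Base points}\label{basesection}

We keep the notation of Section \ref{pencilsection}. Let $s_1,\ldots,s_k\in H^0(A,N)$ be linearly independent, with $k\geq1$. They give distinct rational points
$$p_i:=(0,[s_i:0])\in X_0(K).$$
By Proposition \ref{evaluation}, $p_i$ is a base point of $|\xi_z|$ if and only if $s_i(z)=0$, and no member of $|\xi_z|$ is singular at $p_i$.

Let $\beta\colon X\to X_0$ be the blow-up of $p_1,\ldots,p_k$, with exceptional divisors $E_1,\ldots,E_k$. Choose $c\geq1$ such that $H_1:=c\,\beta^*H_0-\sum E_i$ is very ample. Put $u_0=\xi\cdot H_0^{n-1}$, a positive integer, and choose $b\geq1$ so large that
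\begin{equation}\label{blarge}
k<u:=(b+c)^{n-1}u_0<b^{n-1}(u_0+1).
\end{equation}
The line bundle $H:=b\,\beta^*H_0+H_1$ is very ample on $X$.

\begin{prop}\label{blowup}
For every extension $L/K$,
$$\gamma_L(X,H)=u-\max_{z\in A(L)}\#\{i\mid s_i(z)=0\}.$$
\end{prop}

\begin{proof}
Every line bundle on $X_L$ has the form $D'=\beta^*D-\sum\mu_iE_i$ with $\mu_i\in\Z$. Its sections are the sections of $D$ that vanish to order at least $\mu_i$ at each $p_i$. Since $H=(b+c)\beta^*H_0-\sum E_i$, we have
\begin{equation}\label{degreeformula}
D'\cdot H^{n-1}=(b+c)^{n-1}\,(D\cdot H_0^{n-1})-\sum\mu_i.
\end{equation}
For $z\in A(L)$, take $D=\xi_z$, with $\mu_i=1$ if $s_i(z)=0$ and $\mu_i=0$ otherwise. Then $h^0(D')=2$, and \eqref{degreeformula} shows that $\gamma_L(X,H)$ is at most the stated value.

Conversely, suppose that $D'$ computes $\gamma_L(X,H)$. Then $h^0(D)\geq2$. As $D'$ is effective and $\beta^*H_0$ and $H_1$ are nef,
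$$u\geq D'\cdot(b\,\beta^*H_0+H_1)^{n-1}\geq b^{n-1}\,(D\cdot H_0^{n-1}).$$
By \eqref{blarge}, the integer $D\cdot H_0^{n-1}$ is at most $u_0$. Proposition \ref{minimal} gives $D\cong\xi_z$ with $z\in A(L)$. Since $h^0(\xi_z)=2$, all sections of $\xi_z$ vanish to order at least $\mu_i$ at $p_i$. Hence $\mu_i\leq1$ for all $i$, and $\mu_i\leq0$ when $s_i(z)\neq0$. The lower bound now follows from \eqref{degreeformula}.
\end{proof}

\subsection{Descent}

In this subsection $K$ is a number field. We record two things that can be done with an oracle for problem (c) of Theorem \ref{algorithmthm}.

\begin{lem}\label{torsor}
With an oracle for \textup{(c)}, one can decide whether a closed subscheme of a torsor $T$ under an abelian variety $A$ over $K$ has a rational point.
\end{lem}

\begin{proof}
Find a point of $T$ over some finite extension $K'/K$. It gives a closed immersion of $T$ into the abelian variety $\Res_{K'/K}T_{K'}\cong\Res_{K'/K}A_{K'}$.
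\end{proof}

\begin{lem}\label{weakMW}
With an oracle for \textup{(c)}, one can compute a set of representatives for $A(K)/eA(K)$, for every abelian variety $A$ over $K$ and every $e\geq1$.
\end{lem}

\begin{proof}
We follow the usual proof of the weak Mordell--Weil theorem. By spreading out the equations of $A$, find a finite set $S$ of places that contains the archimedean places, the primes dividing $e$, and the primes of bad reduction. If $ey\in A(K)$, then $K(y)/K$ has degree at most $e^{2\dim A}$ and is unramified outside $S$. There are finitely many such extensions by Hermite's theorem, and they can be listed. Let $K'$ be their compositum.

Regard $A$ as an abelian subvariety of $A'=\Res_{K'/K}A_{K'}$, and let $G=[e]^{-1}(A)\subseteq A'$. This is a closed subgroup with identity component $A$, and $eG(K)=A(K)$ by the choice of $K'$. Use the oracle to decide which connected components of $G$ have a rational point, and find a point on each of them by searching. The component containing a rational point $y$ is $y+A$, and multiplication by $e$ maps its rational points onto $ey+eA(K)$. So the resulting points $ey$ represent all classes in $A(K)/eA(K)$.

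Finally, we can remove repetitions, because $z\in eA(K)$ if and only if the finite scheme $[e]^{-1}(z)\subseteq A$ has a rational point.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{universalthm}]
We may replace $A$ by its product with an abelian surface, and $Z$ by $Z\times\{0\}$. So we may assume that $g=\dim A\geq2$ and $Z\neq A$. Choose $N_0$ and $t$ as in Section \ref{pencilsection}, with $t$ so large that $\cI_Z\otimes N$ is globally generated. Let $s_1,\ldots,s_k$ be a basis of $H^0(\cI_Z\otimes N)$, and construct $X$, $H$ and $u$ as in Section \ref{basesection}. By Proposition \ref{blowup},
$$\gamma_L(X,H)=u-k\ \text{ if }Z(L)\neq\emptyset,\qquad\gamma_L(X,H)\geq u-k+1\ \text{ if }Z(L)=\emptyset.$$
Choose $m\geq5$ so large that
$$d:=m^{n-1}(u-k)<(m-1)^{n-1}(u-k+1).$$
Take a rational point $P$ on $E_1\cong\PP^{n-1}$, and let $C$ be the curve through $P$ given by Corollary \ref{curvecor}. Then $\gon_LC\leq d$ if $Z(L)\neq\emptyset$, and $\gon_LC>d$ if $Z(L)=\emptyset$.

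Suppose now that $K$ is a number field. To find $B$ and $\cP$, enumerate all triples consisting of an abelian variety $B$, an isogeny $\varphi\colon A\to B$ of degree $r^2$, and a line bundle $\cP$ on $A\times B$ that is trivial on $\{0\}\times B$. Stop when \eqref{mumfordbundle} holds, which can be tested. For such a triple, $\cP$ defines a homomorphism from $B$ to the dual of $A$ whose composite with $\varphi$ is $\varphi_N$. It has degree $1$, so $B$ is the dual of $A$ and $\cP$ is the Poincar\'e bundle.

From these data one computes $\cV$, $X_0$ and $X$. The remaining choices are $t$, the multiple that defines $H_0$, the integers $c,b,m$, and the smooth divisors in Corollary \ref{curvecor}. Each of them exists and is subject to conditions that can be tested, so each can be found by a search.
\end{proof}

\begin{proof}[Proof of Theorem \ref{algorithmthm}]
Problem (b) is a special case of (a), and (c) reduces to (b) by Theorem \ref{universalthm}. It remains to solve (a) with an oracle for (c).

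A curve of genus $0$ has gonality $1$ or $2$ according to whether it has a rational point, and this is decidable by the Hasse--Minkowski theorem. So let $C$ have genus $g\geq1$. Its Jacobian $J$, the torsors $\Pic^d_C$ and the Abel maps $\operatorname{Sym}^dC\to\Pic^d_C$ can be constructed effectively, for instance by \cite{Anderson} and Galois descent. Hence so can the closed subset $W^1_d\subseteq\Pic^d_C$ over which the Abel map has fibers of positive dimension.

Let $D_0$ be a hyperplane section of $C$ and let $e=\deg D_0$. The gonality is the least $d\leq e$ such that some point of $W^1_d(K)$ is represented by a line bundle on $C$. We decide this condition for each $d$ as follows.

By Lemma \ref{torsor} we can decide whether $\Pic^d_C(K)$ is empty, in which case the condition fails. Otherwise, a search and Lemma \ref{weakMW} give points $x_1,\ldots,x_s$ with
$$\Pic^d_C(K)=\bigcup_{i=1}^s\bigl(x_i+eJ(K)\bigr).$$
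The obstruction to representing a rational divisor class by a line bundle is a homomorphism $\Pic_C(K)\to\Br K$. It vanishes over the residue field of every closed point of $C$, so its image is killed by $e$. The obstruction is therefore constant on each set $x_i+eJ(K)$.

It vanishes on this set if and only if the Severi--Brauer variety of effective divisors in the class $x_i+2g[D_0]$ has a rational point. This is decidable, since Severi--Brauer varieties satisfy the Hasse principle and solubility over all completions is decidable. For each $i$ with vanishing obstruction, we ask the oracle whether
$$\{y\in J\mid x_i+ey\in W^1_d\}$$
has a rational point. The condition holds for $d$ if and only if at least one answer is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{localthm}]
Let $\ell$ be an odd prime larger than $2R$ and $[K:\Q]$. Choose a prime $q_1\equiv1\pmod\ell$, and let $F_1$ be the subfield of $\Q(\zeta_{q_1})$ of degree $\ell$. Choose a prime $q_2$ that splits completely in $F_1(\zeta_\ell,q_1^{1/\ell})$. Then $q_2\equiv1\pmod\ell$, and we let $F_2$ be the subfield of $\Q(\zeta_{q_2})$ of degree $\ell$.

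The prime $q_2$ splits in $F_1$. The prime $q_1$ is an $\ell$-th power modulo $q_2$, so it splits in $F_2$. All other places are unramified in $F_1F_2$. Hence every decomposition group of $F_1F_2/\Q$ is cyclic. The same is then true for $KF_1F_2/K$, whose Galois group is $(\Z/\ell\Z)^2$. Let $K_0,\ldots,K_\ell$ be the intermediate fields of degree $\ell$ over $K$. It follows that every place of $K$ splits completely in at least one $K_i$.

Consider the variety
$$X=\prod_{i=0}^{\ell}\Res_{K_i/K}\PP^1$$
with its anticanonical bundle $H$, which is very ample. It has a rational point, and over $\overline K$ it becomes $(\PP^1)^n$ with $n=\ell(\ell+1)$. The line bundle $\cO(a_1,\ldots,a_n)$ has degree $\kappa\sum a_j$ with respect to $H$, where $\kappa=2^{n-1}(n-1)!$.

If this bundle has two independent sections, then the $a_j$ are non-negative and not all zero. If it is also defined over $K$, then the $a_j$ are constant on Galois orbits of factors, and each orbit has $\ell$ elements. Therefore $\gamma_K(X,H)\geq\ell\kappa$. On the other hand, $X_{K_v}$ has a direct factor $\PP^1$ for every place $v$, so $\gamma_{K_v}(X,H)=\kappa$.

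Choose $m\geq5$ with $(1-1/m)^{n-1}\geq1/2$. Corollary \ref{curvecor} gives a curve $C$ with a rational point such that, for every $v$,
$$\gon_KC\geq\ell\kappa(m-1)^{n-1}\geq\frac{\ell}{2}\,\kappa m^{n-1}>R\cdot\gon_{K_v}C.$$
If $v$ is a prime of good reduction, every line bundle on $C_{K_v}$ extends to the smooth model. Semicontinuity of $h^0$ then gives $\gon_{\F_v}C\leq\gon_{K_v}C$.
\end{proof}

\begin{cor}\label{rankcor}
Let $K$ be a number field. Suppose that there is an algorithm that computes the $K$-gonality of every curve given together with a rational point. Then there are algorithms that
\begin{enumerate}[(i)]
\item decide whether a curve over $K$ has a rational point,
\item decide whether a torsor under an abelian variety over $K$ is trivial,
\item compute the rank of $A(K)$ for every abelian variety $A$ over $K$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{algorithmthm}, problem (c) is decidable. Lemma \ref{torsor} gives (ii). It also gives (i) in positive genus, because $C$ embeds in $\Pic^1_C$, and in genus $0$ we use the Hasse--Minkowski theorem. For (iii), apply Lemma \ref{weakMW} with $e=2$ and use the equality
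$$\#\bigl(A(K)/2A(K)\bigr)=2^{\operatorname{rank}A(K)}\cdot\#A(K)[2].$$
The last factor is the number of rational points of a finite scheme, so it is computable.
\end{proof}

\end{document}
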